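\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\JS}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title[Classification of crossed products]{Classification of crossed products by locally compact groups with small invariant neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a noncompact second countable locally compact group with small invariant neighborhoods and compact identity component. We show that the crossed product of any free, minimal, amenable action of $G$ on a finite-dimensional compact metrizable space is $\JS$-stable, and so is classified by $K$-theory and traces. In particular, this holds for all such actions of the $p$-adic numbers. The main step is to show that dividing by a compact normal subgroup, which can raise the dimension to infinity, still gives a system with small boundaries.
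\end{abstract}

\maketitle

\section*{Introduction}

Crossed products of minimal dynamical systems have been a test case for the classification of nuclear $C^*$-algebras from its beginning. H.~Lin (\cite{Ln}) classified those crossed products of minimal diffeomorphisms which have tracial rank zero. Toms and Winter (\cite{TW2}) proved that every minimal homeomorphism of an infinite finite-dimensional compactum has a $\JS$-stable crossed product, $\JS$ being the Jiang--Su algebra. Building on work of Kerr and Szab\'o (\cite{K}, \cite{KS}), Glasner and Liu (\cite{GL}) have now extended this to free minimal actions of all countably infinite amenable groups. Elek and Tim\'ar (\cite{ET}) have treated amenable actions of nonamenable groups on the Cantor set. Beyond discrete groups there are results for flows (\cite{HSWW}) and for connected Lie groups of polynomial growth (\cite{EFR}).

In all of these theorems the acting group is a Lie group, possibly discrete. The purpose of this paper is to prove a classification theorem for groups which are \emph{not} Lie groups. It covers the additive groups of all nonarchimedean local fields, the finite adeles, all products of a compact metrizable group with a countably infinite group, and more generally all noncompact second countable groups with small invariant neighborhoods and compact identity component (Theorem \ref{main}). For example, two uniquely ergodic free minimal actions of $\Q_p$ on finite-dimensional compacta have stably isomorphic crossed products exactly when these have the same ordered $K$-theory.

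Such a group $G$ has a compact open normal subgroup $K$. For a free action on $X$, the algebra $C(X)\rtimes G$ is stably isomorphic to $C(X/K)\rtimes G/K$. If $K$ is a Lie group, then $X/K$ is finite-dimensional and one is back in the discrete case. Otherwise one meets the dimension-raising phenomenon known from work on the Hilbert--Smith conjecture. Dranishnikov and West (\cite{DW}) found a profinite group acting on a two-dimensional compactum with infinite-dimensional orbit space, and Levin (\cite{Le}) found a free action of this kind on a one-dimensional compactum. We show in \ref{example} that this also occurs for minimal systems. Crossed products of infinite-dimensional minimal systems need not be $\JS$-stable (\cite{GK}), so a new argument is required.

We show that $X/K$ is as good as $d$-dimensional, $d=\dim X$, outside a dynamically negligible set. Finitely many functions on $X$ can be put in general position while being invariant under a small normal subgroup $N$. To bring them down to $X/K$ one needs a section of the bundle $X/N\to X/K$. This bundle may be far from trivial. However, a local section over a very small open set can be carried along orbits to almost all of $X/K$. If different group elements use different thresholds to choose among the local sections, the discontinuities can be moved into the small open set with bounded overlap.

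The scope of the result should be stated plainly. It settles neither the UCT problem nor the question whether mean dimension zero implies $\JS$-stability for free minimal actions of every amenable group. Groups with noncompact identity component are not treated. The comparison theorems of \cite{GL} and \cite{ET} for Cantor systems are used as they stand, and the new work lies in \ref{alloc}, Section 2 and \ref{example}.

Section 1 collects what we need about thin sets. In Section 2 we construct the sections and prove that $X/K$ has thin boundaries. Section 3 contains the classification theorem, followed by applications and an example.

\section{Thin sets revisited}

The aim of this section is Lemma \ref{alloc}. Throughout, a countable group $\Gamma$ acts minimally on an infinite compact metrizable space $Y$. Then $Y$ has no isolated points and invariant probability measures have no atoms. An indexed family of sets has \emph{multiplicity at most $m$} if no point lies in more than $m$ of its members.

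\begin{definition}
Let $C\subset Y$ be closed and $O\subset Y$ be open. We write $C\prec_m O$ if there are closed sets $C_1,\dots,C_k$ covering $C$ and $\gamma_1,\dots,\gamma_k\in\Gamma$ such that the sets $\gamma_iC_i$ lie in $O$ and have multiplicity at most $m$. The set $C$ is \emph{thin} if $C\prec_1O$ for every nonempty open $O$. The system has \emph{thin boundaries} if the open sets with thin boundary form a base.
\end{definition}

Thin sets go back to Buck (\cite{B}), and the thin boundary property is studied by Geffen, Hua and Kranz (\cite{GHK}). The next lemma is standard in substance.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $C\prec_mO$, the same holds for closed subsets and for translates of $C$. If also $C'\prec_{m'}O$, then $C\cup C'\prec_{m+m'}O$.
\item If $C\prec_mO$, then $C'\prec_mO$ for some closed neighborhood $C'$ of $C$.
\item For every $m\ge1$ and every nonempty open set $O$, there is a nonempty open set $O'$ such that $C\prec_mO'$ implies $C\prec_1O$.
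\item Finite unions of thin sets are thin. Thin sets are null for every invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), compactness shows that sufficiently small closed neighborhoods of the sets $\gamma_iC_i$ still lie in $O$ and still have multiplicity at most $m$.

For (3), fix $y\in Y$. Its orbit meets $O$ in infinitely many points. Hence there are $\delta_{a,b}\in\Gamma$, $1\le b\le a\le m$, and an open neighborhood $O'$ of $y$ such that the sets $\delta_{a,b}O'$ are pairwise disjoint and lie in $O$.

Let $C_i$ and $\gamma_i$, $1\le i\le k$, witness $C\prec_mO'$. As in (2), choose continuous functions $\varphi_i\ge0$, positive on $\gamma_iC_i$ and zero outside $O'$, at most $m$ of which are positive at any point. For nonempty $S\subset\{1,\dots,k\}$ put
$$
R_S=\{z\in Y:\ \varphi_i(z)>0\ \text{for all } i\in S,\ \text{and}\ \varphi_i(z)>\varphi_j(z)\ \text{for all } i\in S,\ j\notin S\}.
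$$
This is an open subset of $O'$, and it is empty if $|S|>m$. Distinct sets $S$ of the same size give disjoint sets $R_S$. A point $z\in\gamma_iC_i$ lies in $R_S$ for $S=\{j:\varphi_j(z)>0\}$, and $i\in S$. So the open sets $\gamma_i^{-1}R_S$, with $i\in S$ and $|S|\le m$, cover $C$. Move $\gamma_i^{-1}R_S$ by $\delta_{a,b}\gamma_i$, where $a=|S|$ and $i$ is the $b$-th element of $S$. The images are pairwise disjoint subsets of $O$. Shrinking this open cover of $C$ to a closed one gives $C\prec_1O$.

The first assertion of (4) follows from (1) and (3). For the second, $C\prec_1O$ implies $\mu(C)\le\mu(O)$, and there are nonempty open sets of arbitrarily small measure.
\end{proof}

The following lemma assigns to nearly every point a point of its orbit in a prescribed small set, in a locally constant way. No F{\o}lner condition is claimed, and amenability is not needed.

\begin{lemma}\label{alloc}
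For every nonempty open set $O\subset Y$ there are $\gamma_1,\dots,\gamma_n\in\Gamma$ and pairwise disjoint open sets $A_1,\dots,A_n$ such that
$$
\gamma_i\overline{A_i}\subset O\quad(1\le i\le n)
\qquad\text{and}\qquad
Y\setminus\bigcup_{i=1}^nA_i\prec_1O .
$$
\end{lemma}

\begin{proof}
Choose a continuous $w:Y\to[0,1]$ which vanishes outside $O$ and equals $1$ on a nonempty open set. By minimality and compactness there are $\gamma_1,\dots,\gamma_n$ with $\max_iw(\gamma_iy)=1$ for all $y$. Choose \emph{distinct} numbers $t_1,\dots,t_n\in(0,1)$ and put
$$
A_i=\{y:\ w(\gamma_iy)>t_i,\ \text{and}\ w(\gamma_jy)<t_j\ \text{for all } j<i\}.
$$
These sets are open and pairwise disjoint, and $\gamma_i\overline{A_i}\subset\{w\ge t_i\}\subset O$. A point outside their union lies in $\gamma_i^{-1}\{w=t_i\}$ for some $i$. The sets $\{w=t_i\}$ are pairwise disjoint closed subsets of $O$.
\end{proof}

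\section{Sections of compact group extensions}

In this section we show that the quotient of a finite-dimensional minimal system by a suitable compact group has thin boundaries (Theorem \ref{thin}). No bound on the dimension of the quotient is available, and none is used.

\begin{definition}
A locally compact group has \emph{small invariant neighborhoods} if the identity has a base of neighborhoods invariant under all inner automorphisms. We denote by $\mathcal S$ the class of noncompact second countable locally compact groups which have small invariant neighborhoods and compact identity component.
\end{definition}

The class $\mathcal S$ contains every noncompact second countable locally compact abelian group with compact identity component. It also contains $K\times\Gamma$ whenever $K$ is compact metrizable and $\Gamma$ is countably infinite. The following structure of these groups is well known.

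\begin{lemma}\label{struct}
Let $G\in\mathcal S$. Then $G$ has a compact open normal subgroup $K$. There are closed subgroups $K\supset N_1\supset N_2\supset\cdots$, normal in $G$, such that each $K/N_j$ is a Lie group and $\bigcap_jN_j=\{1\}$.
\end{lemma}

\begin{proof}
Van Dantzig's theorem, applied to the quotient by the identity component, gives a compact open subgroup. It contains an invariant neighborhood of $1$, so the intersection $K$ of its conjugates is open.

Let $\chi$ be an irreducible character of $K$. Since $G$ has small invariant neighborhoods, the characters $k\mapsto\chi(gkg^{-1})$, $g\in G$, form a bounded equicontinuous family, which is relatively compact in $C(K)$. Distinct irreducible characters are orthonormal, so the family is finite. Enumerate the irreducible representations of $K$, and let $N_j$ be the common kernel of all $G$-conjugates of the first $j$ of them. Then $N_j$ is normal in $G$, and $K/N_j$ has a faithful finite-dimensional representation. The intersection is trivial by the Peter--Weyl theorem.
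\end{proof}

For the rest of this section, $G\in\mathcal S$ acts freely and minimally on a compact metrizable space $X$ of covering dimension $d<\infty$. Fix $K$ and $N_j$ as above. Put $\Gamma=G/K$ and $Y=X/K$, and let $q:X\to Y$ be the quotient map. The group $\Gamma$ is countably infinite and acts freely and minimally on $Y$, so Section 1 applies.

\begin{lemma}\label{sect}
For every $j$ and every nonempty open set $O\subset Y$, there is a closed set $E\prec_1O$ such that $X/N_j\to Y$ has a continuous section over $Y\setminus E$.
\end{lemma}

\begin{proof}
The compact Lie group $K/N_j$ acts freely on $X/N_j$ with orbit space $Y$. By Gleason's theorem (\cite{Gl}) the orbit map has a continuous section near every point. So there are continuous functions $\lambda_1,\dots,\lambda_p:Y\to[0,1]$ with $\max_l\lambda_l=1$, and continuous sections $s_l$ over the sets $\{\lambda_l>0\}$.

Choose $O'$ by \ref{basic}(3) for $O$ and $m=p+1$. Let $\gamma_i$ and $A_i$, $1\le i\le n$, be given by \ref{alloc} for $O'$. Choose distinct $t_1,\dots,t_n\in(0,1)$. Put $E_0=Y\setminus\bigcup_iA_i$ and
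$$
E_l=\bigcup_{i=1}^n\{y\in\overline{A_i}:\ \lambda_l(\gamma_iy)=t_i\}\qquad(1\le l\le p).
$$
The element $\gamma_i$ moves the $i$-th piece of $E_l$ into $O'\cap\{\lambda_l=t_i\}$. For fixed $l$ these sets are pairwise disjoint. Hence $E_l\prec_1O'$ for $0\le l\le p$, and $E=E_0\cup\dots\cup E_p$ satisfies $E\prec_1O$.

The open sets
$$
A_{i,l}=\{y\in A_i:\ \lambda_l(\gamma_iy)>t_i,\ \text{and}\ \lambda_k(\gamma_iy)<t_i\ \text{for all } k<l\}
$$
are pairwise disjoint and cover $Y\setminus E$. Let $g_i\in G$ be a lift of $\gamma_i$. Since $N_j$ is normal in $G$, the group $G$ acts on $X/N_j$. The formula
$$
s(y)=g_i^{-1}s_l(\gamma_iy)\qquad(y\in A_{i,l})
$$
defines the required section.
\end{proof}

\begin{lemma}\label{genpos}
Let $f_1,\dots,f_n\in C(Y,\R)$, let $\ep>0$, and let $O\subset Y$ be nonempty and open. There are $f_1',\dots,f_n'\in C(Y,\R)$ with $\|f_i'-f_i\|<\ep$, and a closed set $E\prec_1O$, such that at each point of $Y\setminus\inte E$ at most $d$ of the functions $f_i'$ vanish.
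\end{lemma}

\begin{proof}
Since $\dim X\le d$, the maps $X\to\R^{d+1}$ which miss the origin are dense (\cite[Theorem VI.1]{HW}), and they clearly form an open set. So the set of $(h_1,\dots,h_n)\in C(X,\R^n)$ such that no $d+1$ of the $h_i$ have a common zero is open and dense, being a finite intersection of such sets. Choose a member of it with $\|h_i-f_i\circ q\|<\ep$ for all $i$.

The averages of $h_i$ over $N_j$ converge uniformly to $h_i$ as $j\to\infty$. We may therefore assume that all $h_i$ are functions on $X/N_j$, for one $j$. Lemma \ref{sect} gives a closed set $E_0\prec_1O$ and a section $s:Y\setminus E_0\to X/N_j$. By \ref{basic}(2), $E_0$ has a closed neighborhood $E\prec_1O$. Let $\chi:Y\to[0,1]$ be continuous, zero near $E_0$ and one on $Y\setminus\inte E$. Put
$$
f_i'=f_i+\chi\cdot(h_i\circ s-f_i),
$$
the second term being read as zero on $E_0$. Then $\|f_i'-f_i\|<\ep$, and $f_i'=h_i\circ s$ on $Y\setminus\inte E$.
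\end{proof}

The use of Baire's theorem below follows Lindenstrauss (\cite{Li}).

\begin{theorem}\label{thin}
The action of $\Gamma$ on $Y=X/K$ has thin boundaries. In particular it has the small boundary property: the open sets whose boundaries are null for all invariant probability measures form a base.
\end{theorem}

\begin{proof}
For a nonempty open set $O\subset Y$, let
$$
\mathcal D_O=\{f\in C(Y,\R):\ f^{-1}(0)\prec_1O\}.
$$
This set is open by \ref{basic}(2). To see that it is dense, let $f\in C(Y,\R)$ and $\ep>0$. We make the following choices, in this order.
\begin{enumerate}
\item Choose $O'$ by \ref{basic}(3) for $O$ and $m=d+2$.
\item Choose $\gamma_i$ and $A_i$, $1\le i\le n$, by \ref{alloc} for $O'$.
\item Choose $O''$ by \ref{basic}(3) for $O'$ and $m=n$.
\item Choose $f_i'$ and $E\prec_1O''$ by \ref{genpos} for $f_i=f\circ\gamma_i^{-1}$ and $\ep$.
\end{enumerate}
The set $E'=\bigcup_i\gamma_i^{-1}E$ satisfies $E'\prec_nO''$, so $E'\prec_1O'$. Let $E''\prec_1O'$ be a closed neighborhood of $Y\setminus\bigcup_iA_i$. Let $\chi:Y\to[0,1]$ be continuous, zero near $Y\setminus\bigcup_iA_i$ and one outside $E''$. Define
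$$
f'=f+\chi\cdot(f_i'\circ\gamma_i-f)\quad\text{on } A_i,
$$
and $f'=f$ outside $\bigcup_iA_i$. Then $f'$ is continuous and $\|f'-f\|<\ep$.

Every zero of $f'$ outside $E'\cup E''$ lies in one of the closed sets
$$
C_i=\{y\in\overline{A_i}:\ \gamma_iy\notin\inte E,\ f_i'(\gamma_iy)=0\}.
$$
The sets $\gamma_iC_i$ lie in $O'$, and by the choice of the $f_i'$ they have multiplicity at most $d$. Thus $(f')^{-1}(0)\prec_{d+2}O'$, and so $f'\in\mathcal D_O$.

Now let $O$ run through a countable base. By Baire's theorem, the functions with thin zero set are dense. Given an open set $U$ and $y\in U$, we can therefore find such a function $f$ with $f(y)>0$ and $f<0$ outside $U$. Then $\{f>0\}$ is an open neighborhood of $y$ in $U$ with thin boundary. The last assertion follows from \ref{basic}(4).
\end{proof}

\section{A classification theorem for crossed products by locally compact groups}

\begin{definition}
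An action of $\Gamma$ on $Y$ has \emph{comparison} (\cite{K}) if $C\prec_1V$ whenever $U$ and $V$ are nonempty open sets, $C\subset U$ is closed, and $\mu(U)<\mu(V)$ for all invariant probability measures $\mu$. The last condition is vacuous if there is no such measure. (The definition in \cite{K} uses open covers of $C$; this is equivalent, by the proof of \ref{basic}(2).)

An action of a locally compact group is \emph{amenable} if its transformation groupoid is topologically amenable (\cite{ADR}). All actions of amenable groups are amenable.
\end{definition}

We shall use the following known results.

\begin{theorem}\label{known}
Let a countably infinite group $\Gamma$ act freely, minimally and amenably on a compact metrizable space $Y$, and let $B=C(Y)\rtimes\Gamma$.
\begin{enumerate}
\item The algebra $B$ is simple, separable, unital and nuclear, and satisfies the UCT {\rm(\cite{AS}, \cite{ADR}, \cite{Tu})}.
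\item Suppose that $Y$ is a Cantor set and that $P,Q$ are nonempty clopen sets with $\mu(P)<\mu(Q)$ for all invariant probability measures $\mu$. Then $P$ has a finite clopen partition whose pieces have pairwise disjoint translates in $Q$ {\rm(\cite[Theorem A]{GL} for amenable $\Gamma$; \cite[Theorem 1]{ET} for nonamenable $\Gamma$)}.
\item If $\Gamma$ is amenable and the action has comparison and the small boundary property, then $B$ is $\JS$-stable {\rm(\cite[Theorem 6.1]{KS}, \cite[Theorem 12.4]{K})}.
\item If $\Gamma$ is not amenable, there is no invariant probability measure. If moreover the action has comparison, then $B$ is purely infinite {\rm(\cite{Ma})}, hence a Kirchberg algebra, and so $\JS$-stable.
\end{enumerate}
\end{theorem}

The next lemma passes from Cantor systems to systems with thin boundaries. The method is that of \cite[Section 7]{KS}; see also \cite{GHK}.

\begin{lemma}\label{transfer}
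In the situation of \ref{known}, if the action has thin boundaries, then it has comparison.
\end{lemma}

\begin{proof}
By \ref{basic}(4) there is a countable $\Gamma$-invariant Boolean algebra $\mathcal B$ of subsets of $Y$, all with thin boundary, which contains a base. Sending an ultrafilter on $\mathcal B$ to its limit in $Y$ is a continuous equivariant map. Let $\pi:\Omega\to Y$ be its restriction to a minimal closed invariant subset of the Stone space of $\mathcal B$. Then $\pi$ is onto, $\Omega$ is a Cantor set, and the action on $\Omega$ is free, minimal and amenable. Each $P\in\mathcal B$ determines a clopen set $\widehat P\subset\Omega$. Every clopen set is of this form, and
\begin{equation}\label{sandwich}
\pi^{-1}(\inte P)\subset\widehat P\subset\pi^{-1}(\overline P).
\end{equation}

Let $C$, $U$ and $V$ be as in the definition of comparison. Choose a nonempty open $P\in\mathcal B$ with $C\subset P$ and $\overline P\subset U$. Fix $y_0\in V$. The nonempty open sets $Q\in\mathcal B$ with $\overline Q\subset V\setminus\{y_0\}$ form an upward directed family with union $V\setminus\{y_0\}$. The functions $\mu\mapsto\mu(Q)-\mu(\overline P)$ are lower semicontinuous on the compact set of invariant probability measures, and $\mu(\{y_0\})=0$. So one such $Q$ satisfies $\mu(\overline P)<\mu(Q)$ for all $\mu$. Put $O=V\setminus\overline Q$, a nonempty open set.

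By \eqref{sandwich}, $\nu(\widehat P)<\nu(\widehat Q)$ for all invariant probability measures $\nu$ on $\Omega$. By \ref{known}(2) there are $P_1,\dots,P_k\in\mathcal B$ and $\gamma_1,\dots,\gamma_k\in\Gamma$ such that the $\widehat{P_i}$ partition $\widehat P$ and the $\gamma_i\widehat{P_i}$ are pairwise disjoint subsets of $\widehat Q$. The set $\bigcup_i\partial P_i$ is thin, so it has an open neighborhood $W$ with $\overline W\prec_1O$.

Put $C_i=(C\setminus W)\cap\overline{P_i}$. This is a closed subset of $\inte P_i$. By \eqref{sandwich} and the surjectivity of $\pi$, the $C_i$ cover $C\setminus W$ and the $\gamma_iC_i$ are pairwise disjoint subsets of $\overline Q$. Since $\overline Q$ and $O$ are disjoint subsets of $V$, we get $C\prec_1V$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a noncompact second countable locally compact group with small invariant neighborhoods and compact identity component. Let $G$ act freely, minimally and amenably on a finite-dimensional compact metrizable space $X$. Then $C(X)\rtimes G$ is simple, separable, nuclear and $\JS$-stable, satisfies the UCT, and has nuclear dimension at most one.

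For $K$ as in \ref{struct}, it is stably isomorphic to the unital algebra $C(X/K)\rtimes G/K$. Two unital algebras arising in this way are isomorphic if and only if their Elliott invariants are isomorphic.
\end{theorem}

\begin{proof}
Keep the notation of Section 2 and put $B=C(Y)\rtimes\Gamma$. The compact group $K$ acts freely and transitively on each fiber of $q$. Hence $(g,x)\mapsto(gx,\,gK,\,x)$ identifies the transformation groupoid of $(G,X)$ with the pullback, along the open surjection $q$, of the transformation groupoid of $(\Gamma,Y)$. The two groupoids are therefore equivalent. It follows that the action on $Y$ is amenable (\cite{ADR}) and that $C(X)\rtimes G$ is stably isomorphic to $B$ (\cite{MRW}).

By \ref{thin} and \ref{transfer}, the action on $Y$ has the small boundary property and comparison. By \ref{known}, $B$ is simple, separable, nuclear and $\JS$-stable and satisfies the UCT. Such an algebra has nuclear dimension at most one (\cite{CETWW}). All these properties are invariant under stable isomorphism (for $\JS$-stability, see \cite{TW1}).

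Finally, unital simple separable nuclear $\JS$-stable algebras satisfying the UCT are classified by $K_0$, the class of the unit, $K_1$, the tracial states and their pairing with $K_0$. This is the classification theorem of Kirchberg--Phillips, Gong--Lin--Niu, Elliott--Gong--Lin--Niu, Tikuisis--White--Winter and others; see \cite[Theorem A]{CGSTW}.
\end{proof}

For uniquely ergodic systems the invariant reduces to ordered $K$-theory, as it does for the diffeomorphisms considered in \cite{Ln}.

\begin{corollary}
For $i=1,2$, let an amenable group $G_i\in\mathcal S$ act freely and minimally on a finite-dimensional compact metrizable space $X_i$, with a unique invariant probability measure. Let $A_i=C(X_i)\rtimes G_i$. Then $A_1$ and $A_2$ are stably isomorphic if and only if
$$
(K_0(A_1),K_0(A_1)_+,K_1(A_1))\cong(K_0(A_2),K_0(A_2)_+,K_1(A_2)).
$$
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Let $B_i$ be the unital algebras of \ref{main}. Averaging over the compact open subgroup identifies invariant measures on the orbit space with invariant measures on $X_i$. Since the actions are free, each $B_i$ has a unique tracial state. The given isomorphism takes $[1_{B_1}]$ to the class of a nonzero projection $p\in M_n(B_2)$. Every state on $K_0$ of a unital exact algebra comes from a trace (\cite{BR}, \cite{H}). So the scaled ordered $K_0$-groups of $B_1$ and $pM_n(B_2)p$ each have a unique state, and the isomorphism respects the pairings with traces. The classification theorem gives $B_1\cong pM_n(B_2)p$.
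\end{proof}

The theorem also has a consequence for a single homeomorphism.

\begin{corollary}\label{homeo}
Let $T$ be a minimal homeomorphism of a finite-dimensional compact metrizable space $X$. Let $K$ be a compact group of homeomorphisms of $X$ commuting with $T$, such that $X/K$ is infinite. Then the induced homeomorphism of $X/K$ has the small boundary property, and $C(X/K)\rtimes\Z$ is $\JS$-stable.
\end{corollary}

\begin{proof}
The fixed point set of an element of $K$ is closed and $T$-invariant, so $K$ acts freely. The minimal action of $\Z$ on the infinite space $X/K$ is free. Thus $K\times\Z$ acts freely and minimally on $X$, and \ref{thin} and \ref{main} apply.
\end{proof}

It remains to show that the orbit space can really be infinite-dimensional. Levin (\cite{Le}) constructed a free action of a metrizable profinite group $K$ on a one-dimensional compactum $Z$ with $\dim Z/K=\infty$. The next proposition places this action inside a system as in \ref{homeo}. For that system $\dim X/K=\infty$. So $C(X)\rtimes K$ has infinite nuclear dimension, whereas $C(X)\rtimes(K\times\Z)$ has nuclear dimension at most one.

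\begin{proposition}\label{example}
Let a metrizable profinite group $K$ act freely on a compact metric space $Z$ with $\dim Z\le1$. There is a free action of $K\times\Z$ on a finite-dimensional compact metrizable space $X$ such that $\Z$ acts minimally and $Z$ embeds $K$-equivariantly in $X$.
\end{proposition}

\begin{proof}
We construct open normal subgroups $N_j$ of $K$ decreasing to $\{1\}$, connected finite polyhedra $B_j$ with free simplicial actions of $K/N_j$, and $K$-equivariant maps
$$
\zeta_j:Z\to B_j,\qquad p_j:B_{j+1}\to B_j,\qquad \varphi_{j,t}:B_j\to B_j\quad(0\le t<n_j),
$$
with $p_j\zeta_{j+1}=\zeta_j$. At each step we give $B_{j+1}$ a metric for which all $\varphi_{j,t}p_j$ are $1$-Lipschitz. We require the following.
\begin{enumerate}
\item[(a)] $n_j\ge3$ and $\varphi_{j,1}$ is the identity.
\item[(b)] For all $x,b,b'\in B_j$ there is $t$ such that $\varphi_{j,t}(x)$ and $\varphi_{j,t+1}(x)$ are within $2^{-j}$ of $b$ and $b'$, respectively.
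\item[(c)] $B_{j+1}$ has a finite open cover of multiplicity at most $4$ whose members have images of diameter less than $2^{-j}$ under every $\varphi_{j,t}p_j$.
\item[(d)] The fibers of $\zeta_{j+1}$ have diameter less than $2^{-j}$.
\end{enumerate}

Start with $N_0=K$ and $B_0$ a point. Suppose that $B_j$ and $\zeta_j$ are given. For $x,b\in B_j$ there is an equivariant self-map of $B_j$ which is constantly $b$ near $x$. Indeed, take a conical neighborhood of $x$ whose translates under $K/N_j$ are disjoint. Stretch its outer third over the whole cone, send its middle third along a path from $x$ to $b$, and send its inner third to $b$. Extend equivariantly, and by the identity elsewhere. By compactness, finitely many pairs of such maps, listed consecutively after two copies of the identity, give (a) and (b).

Let $\mathcal U$ be a finite open cover of $B_j$ whose members have images of diameter less than $2^{-j}$ under every $\varphi_{j,t}$. Let $\mathcal V$ be a finite open refinement of $\zeta_j^{-1}\mathcal U$ of multiplicity at most $2$. For an open normal subgroup $N_{j+1}\subset N_j$ and a continuous map $u:Z/N_{j+1}\to\R^k$, put
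$$
\zeta_{j+1}(z)=\bigl(\zeta_j(z),\,(u(\kappa^{-1}z))_{\kappa\in K/N_{j+1}}\bigr)\in B_j\times(\R^k)^{K/N_{j+1}},
$$
and let $p_j$ be the first projection. Take $N_{j+1}$ small, of diameter less than $2^{-j}$ in a fixed metric on $K$, and then take $u$ with small fibers. In this way we can arrange that (d) holds, that each fiber of $\zeta_{j+1}$ lies in a member of $\mathcal V$, and that $K/N_{j+1}$ acts freely on $\zeta_{j+1}(Z)$.

The sets $\{c\in\zeta_{j+1}(Z):\zeta_{j+1}^{-1}(c)\subset V\}$, $V\in\mathcal V$, form an open cover of $\zeta_{j+1}(Z)$ of multiplicity at most $2$ which refines $p_j^{-1}\mathcal U$. A sufficiently small invariant polyhedral neighborhood of $\zeta_{j+1}(Z)$ also has such a cover, and the action on it is free. Attach finitely many free orbits of arcs to it so as to obtain a connected polyhedron $B_{j+1}$. Since $B_j$ is connected, $p_j$ extends equivariantly over the arcs. Adding a fine cover of the arcs of multiplicity at most $2$ gives (c).

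Put $L_0=1$ and $L_{j+1}=n_jL_j$. Let $X_j$ be the compact space of all families $(b_s)_{s\in r}$, where $r$ is a coset of $L_j\Z$ in $\Z$ and $b_s\in B_j$. We think of $b_s$ as occupying the interval $[s,s+L_j)$. The group $\Z$ acts by translation and $K$ acts on all entries. Map $X_{j+1}$ to $X_j$ by replacing each entry $b_s$ with the entries $\varphi_{j,t}p_j(b_s)$ at the positions $s+tL_j$, $0\le t<n_j$. Let $X$ be the inverse limit. The action of $K\times\Z$ on $X$ is free: a nonzero integer changes the coset at some level, and a nontrivial element of $K$ moves every entry at some level.

The Lipschitz condition has the following consequence. Given a neighborhood of the diagonal in $X\times X$, there is $R$ such that, for all large $j$, a pair of points lies in this neighborhood as soon as they have the same coset at level $j$ and their level-$j$ entries meeting $[-R,R]$ are within $2^{-j}$ of each other. For large $j$ at most two entries meet $[-R,R]$, and they are consecutive. By (b), every $\Z$-orbit is therefore dense. Next, partition $X$ according to the coset at level $j+1$, and apply the cover in (c) to each of the at most two relevant entries of that level. This gives arbitrarily fine open covers of multiplicity at most $16$, so $\dim X<\infty$.

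Finally, put $s_0=0$ and $s_{j+1}=s_j-L_j$. By (a), the intervals $[s_j,s_j+L_j)$ increase to $\Z$. Again by (a), the points of $X$ with coset $s_j+L_j\Z$ at each level $j$ form a $K$-space isomorphic to $\varprojlim(B_j,p_j)$. By (d), the maps $\zeta_j$ embed $Z$ in it.
\end{proof}

\begin{remark}
Each of the two hypotheses on $G$ has a definite role. Small invariant neighborhoods make the subgroups $N_j$ normal in $G$. This is why the number $p$ of local sections in \ref{sect} can be fixed before the group elements which transport them are chosen. Compactness of the identity component makes $G/K$ discrete, so that \ref{alloc} can use globally defined homeomorphisms of $Y$. We have not proved a substitute for \ref{alloc} on a transversal to a Lie group action. In particular, we make no claim about $\R^n\times G$ with $n\ge1$, and so none about the full adele group of $\Q$.
\end{remark}

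\end{document}
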